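\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bG}{\mathbf{G}}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Integration by parts and linear forms in the Catalan constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J72, 11M06}

\begin{abstract}
Eskandari, Murty and Nemoto proved that a large family of integrals over a triangle, with poles along the unit circle, consists of linear forms in $1$ and the Catalan constant $\bG$. We prove their theorem, in its most general form, by two integrations by parts in one variable. We then read off closed formulas for both coefficients, and extend their denominator bound from simple poles to poles of any order.
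\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and context}
Arithmetic information about a real number $\alpha$ is often extracted from integrals with values $a+b\alpha$, where $a$ and $b$ are rational and have controlled denominators. Beukers' treatment \cite{Be} of $\zeta(2)$ and $\zeta(3)$ is the model, and Brown \cite{Br} has proposed looking for such integrals among the periods of small motives. For the Catalan constant
\[
\bG=\sum_{j\ge 0}\frac{(-1)^j}{(2j+1)^2},
\]
a hypergeometric family was found by Rivoal and Zudilin \cite{RZ} and studied further by Nesterenko \cite{Ne}. Following Brown's proposal, Eskandari, Murty and Nemoto \cite{EMN} built a motive of dimension two with $\bG$ as a period, and obtained from it the family below. The purpose of this paper is to give a short proof of their result.

\begin{thm}[Eskandari--Murty--Nemoto]\label{thm:main}
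Let $t\in\Z_{\ge0}$ and $F\in\Q[x,y]$. Assume that
\begin{enumerate}
\item[(i)] $F(-y,x)=F(x,y)$, or $F\in\Q[x^2,y^2]$; and
\item[(ii)] $F$ vanishes to order at least $t$ at $P=(1,0)$ and at $Q=(0,1)$.
\end{enumerate}
Put $\Delta=\{(x,y)\in\R^2: x\ge0,\ y\ge0,\ x+y\le1\}$. Then
\[
I_t(F):=\int_\Delta\frac{F\,dx\,dy}{(1-x^2-y^2)^{t+1}}
\]
converges absolutely, and its value lies in $\Q+\Q\bG$.
\end{thm}

The main theorem of \cite{EMN} (Theorem 1.1.1 there) assumes that $F(-y,x)=F(x,y)$ and that $(xy)^{2\lceil t/2\rceil}$ divides $F$. This divisibility implies (ii), since $y$ vanishes at $P$ and $x$ vanishes at $Q$. Condition (ii) itself is called integrability in \cite{EMN}, where it is phrased through orders of vanishing along exceptional divisors. So the statement above also contains their intrinsic version \cite[Theorem 7.2.4]{EMN} and its variant \cite[Remark 9.5.2]{EMN}.

We know of two earlier proofs, both in \cite{EMN}. The first is motivic. The second is elementary and is contained in \cite[\S\S 8--9]{EMN}; see Remark 9.5.3 there. It treats a simple pole by expanding in $x\pm iy$ and applying Stokes' theorem on a blow-up of the plane. It then lowers higher poles by separate procedures for even and odd $t$, and needs a further reduction to reach hypothesis (ii). Both proofs quote the evaluation $I_0(1)=\bG$.

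Our proof uses calculus in one variable only. Modulo $1-x^2-y^2$, every element of $\Q[x^2,y^2]$ is a polynomial in $x^2$ alone. For such a numerator the integration in $y$ can be done in closed form:
\[
I_0(x^{2k})=\frac12\int_0^\infty\frac{\xi\,d\xi}{\cosh^{2k+1}\xi}.
\]
The right side equals $\bG$ for $k=0$, and one integration by parts leads from $k$ to $k+1$. A second integration by parts, along the rays through the origin, leads from $t$ to $t-1$. No blow-up, Stokes' theorem or distinction of parities is needed.

Several ingredients have precedents. Symmetrizing in $x$ and $y$, and the general plan of reducing to a simple pole, come from \cite{EMN}. The closest work to our second step is that of Eskandari \cite[Proposition 3.1]{Es}. He lowers the pole with the Euler operator for a three-parameter family of numerators vanishing on $x+y=1$, using Stokes' theorem on a truncated triangle. His aim is a comparison with the integrals of \cite{RZ}, for which the integrals $I_0(x^{2n}y^{2n})$ are a base case, and he quotes Theorem \ref{thm:main} from \cite{EMN}. Our Lemma \ref{lem:ray} is his identity for an arbitrary numerator, with the boundary term kept. Integrating ray by ray makes the truncation unnecessary. The formula $\int_0^\infty\xi\,d\xi/\cosh\xi=2\bG$ and the reduction formula for powers of $1/\cosh\xi$ are classical (see \cite{JL} for a survey of integrals related to $\bG$), and we prove what we use.

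The argument also gives both coefficients in closed form (Theorem \ref{thm:explicit}). Write $L_m=\operatorname{lcm}(1,\dots,m)$. If $F$ has integer coefficients and degree $N>0$, we show that
\[
2^N L_N L_{N/2}
\]
is a common denominator of the coefficients, for every $t$ allowed by (ii) (Theorem \ref{thm:denom}). The bound in \cite[Theorem 8.3.1]{EMN} is four times this number and is stated for $t=0$. We do not reconstruct the motive of \cite{EMN}, and we make no claims about de Rham classes.

As an illustration, the numerator $x^2y^2$ allows $t=0,1,2$, and gives
\[
I_0(x^2y^2)=-\frac5{48}+\frac18\bG,\qquad
I_1(x^2y^2)=\frac14-\frac14\bG,\qquad
I_2(x^2y^2)=-\frac1{16}+\frac18\bG .
\]

\subsection{Contents of the paper}
Section \ref{sec:notation} fixes notation, and \S\ref{sec:proof} contains the whole proof of Theorem \ref{thm:main}. In \S\ref{sec:coeff} we solve the two recurrences from that proof, which yields the coefficients and the bound on their denominators.

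\section{The setting and notation}\label{sec:notation}
We write
\[
g=1-x^2-y^2,\qquad \vartheta=\frac12\Bigl(x\frac{\partial}{\partial x}+y\frac{\partial}{\partial y}\Bigr).
\]
Thus $\vartheta$ multiplies a monomial of degree $2n$ by $n$, and $\vartheta g=g-1$.

Let $V_t$ be the space of all $F\in\Q[x^2,y^2]$ satisfying (ii). A derivative lowers an order of vanishing by at most one, so $\vartheta V_t\subset V_{t-1}$ for $t\ge1$. If $F\in V_t$, then $s^t(1-s)^t$ divides $F(s,1-s)$ in $\Q[s]$. Hence
\[
B_t(F):=\frac12\int_0^1\frac{F(s,1-s)}{(2s(1-s))^t}\,ds
\]
is a rational number. The integral over $\Delta$ of a polynomial with rational coefficients is also rational.

\section{Linear forms in 1 and $\bG$ -- I: A direct proof of Theorem \ref{thm:main}}\label{sec:proof}
We first compute the integrals $M_k:=I_0(x^{2k})$ for $k\ge0$, and then reduce every other integral to these.

\subsection{The simple pole}

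\begin{lem}\label{lem:moments}
We have $M_0=\bG$ and, for all $k\ge0$,
\begin{equation}\label{eq:rec}
(2k+1)^2M_k-(2k+1)(2k+2)M_{k+1}=\frac12 .
\end{equation}
In particular, $M_k\in\Q+\Q\bG$ for all $k$.
\end{lem}

\begin{proof}
For $0<x<1$, write $x=1/\cosh\xi$ with $\xi>0$, and put $c=\sqrt{1-x^2}=\tanh\xi$. Then $(1-x)/c=\tanh(\xi/2)$, so
\[
\int_0^{1-x}\frac{dy}{c^2-y^2}=\frac1c\artanh\frac{1-x}{c}=\frac{\xi}{2c}.
\]
Since $dx=-c\,d\xi/\cosh\xi$ and the integrand is nonnegative, we obtain
\begin{equation}\label{eq:sech}
M_k=\frac12\int_0^\infty\frac{\xi\,d\xi}{\cosh^{2k+1}\xi}.
\end{equation}
For $k=0$, insert $1/(2\cosh\xi)=\sum_{j\ge0}(-1)^je^{-(2j+1)\xi}$. Termwise integration is permitted because $\sum(2j+1)^{-2}<\infty$, and it gives $M_0=\bG$.

Next put $m=2k+1$ and $h=\cosh^{-m}\xi$. Then
\[
h''=\frac{m^2}{\cosh^{m}\xi}-\frac{m(m+1)}{\cosh^{m+2}\xi},
\qquad
\int_0^\infty\xi\,h''\,d\xi=\bigl[\xi h'-h\bigr]_0^\infty=1 .
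\]
By \eqref{eq:sech}, this is \eqref{eq:rec}.
\end{proof}

\subsection{Lowering the order of the pole}

\begin{lem}\label{lem:conv}
If $F\in\Q[x,y]$ satisfies \textup{(ii)}, then $I_t(F)$ converges absolutely.
\end{lem}

\begin{proof}
On $\Delta$ we have $y\le1-x$, hence $g\ge2x(1-x)$. Where $x\ge1/2$, this gives $0\le y\le1-x\le g$, so the Taylor expansion at $P$ shows that $F=O(g^t)$. The same holds where $y\ge1/2$, and elsewhere $g\ge1/2$. The integrand is therefore $O(1/g)$, and $1/g$ is integrable by Lemma \ref{lem:moments}.
\end{proof}

\begin{lem}\label{lem:ray}
For $t\ge1$ and $F\in V_t$,
\begin{equation}\label{eq:ray}
t\,I_t(F)+I_{t-1}\bigl((\vartheta+1-t)F\bigr)=B_t(F).
\end{equation}
\end{lem}

\begin{proof}
Both integrals on the left converge absolutely by Lemma \ref{lem:conv}. Parametrize $\Delta$ by $(x,y)=(rs,\,r(1-s))$ with $0\le r,s\le1$. The area element is $r\,dr\,ds$, and $r\,\partial/\partial r=2\vartheta$. Using $\vartheta g=g-1$, we find
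\[
\frac{\partial}{\partial r}\Bigl(\frac{r^2F}{2g^t}\Bigr)
=r\Bigl(\frac{tF}{g^{t+1}}+\frac{(\vartheta+1-t)F}{g^t}\Bigr).
\]
For fixed $0<s<1$, the function $g$ is positive on $0\le r\le1$ and equals $2s(1-s)$ at $r=1$. Integrating first in $r$ and then in $s$ gives \eqref{eq:ray}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}
Convergence is Lemma \ref{lem:conv}. If $F(-y,x)=F(x,y)$, then $F(y,x)=F(-x,y)$, so
\[
F_+:=\tfrac12\bigl(F(x,y)+F(-x,y)\bigr)=\tfrac12\bigl(F(x,y)+F(y,x)\bigr).
\]
This polynomial is even in $x$ and symmetric, so it lies in $\Q[x^2,y^2]$. Interchanging $x$ and $y$ preserves $\Delta$, $g$ and $\{P,Q\}$. Hence $F_+\in V_t$ and $I_t(F_+)=I_t(F)$.

It remains to prove that $I_t(V_t)\subset\Q+\Q\bG$. For $t=0$, divide $F\in V_0$ by $g$, regarding both as polynomials in $y^2$:
\[
F=\sum_kc_kx^{2k}+gH,\qquad c_k\in\Q,\quad H\in\Q[x^2,y^2].
\]
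Then $I_0(F)=\sum_kc_kM_k+\int_\Delta H\,dx\,dy$, which lies in $\Q+\Q\bG$ by Lemma \ref{lem:moments}. For $t\ge1$ the claim follows from \eqref{eq:ray} by induction, since $(\vartheta+1-t)F\in V_{t-1}$ and $B_t(F)\in\Q$. \qed

\begin{rem}
The role of (i) is to remove odd powers. For instance, the computation giving \eqref{eq:sech} also gives $I_0(x)=\frac12\int_0^\infty\xi\,d\xi/\cosh^2\xi=\frac12\log2$.

Condition (ii) is necessary for absolute convergence. Suppose that $F$ has order less than $t$ at $P$ or $Q$, and let $d$ be the distance to that point. Then $|F|/g^{t+1}$ is at least a positive constant times $d^{-2}$ on a small sector of $\Delta$ with that vertex.
\end{rem}

\section{Linear forms in 1 and $\bG$ -- II: The coefficients and their denominators}\label{sec:coeff}
We now make the preceding proof explicit. By \S\ref{sec:end}, it is enough to give formulas for $F\in V_t$. The coefficients will be defined by these formulas, so their uniqueness (that is, the irrationality of $\bG$, announced in \cite{OAI}) plays no role.

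\subsection{Closed formulas}
Put
\[
w_k=\frac1{4^k}\binom{2k}{k},\qquad
S_k=\sum_{j=0}^{k-1}\frac{4^j}{2(2j+1)^2\binom{2j}{j}} .
\]
(The $S_k$ are the partial sums of a classical series for $\bG$, usually credited to Nielsen and Ramanujan. We do not use this.) For $F\in V_t$ and $0\le j\le t$, put
\[
F_j=\binom{\vartheta-j}{t-j}F=\frac{(\vartheta-j)(\vartheta-j-1)\cdots(\vartheta-t+1)}{(t-j)!}\,F\ \in V_j .
\]
Thus $F_t=F$, and $F_j$ arises from $F$ by multiplying each monomial of degree $2n$ by the integer $\binom{n-j}{t-j}$, whose upper entry may be negative.

\begin{thm}\label{thm:explicit}
Let $F\in V_t$, and write $F_0=\sum_kc_kx^{2k}+gH$ with $c_k\in\Q$ and $H\in\Q[x^2,y^2]$. Then $I_t(F)=a+b\,\bG$, where
\begin{align*}
b&=(-1)^t\sum_kc_kw_k,\\
a&=(-1)^t\Bigl(\int_\Delta H\,dx\,dy-\sum_kc_kw_kS_k+\sum_{j=1}^t\frac{(-1)^jB_j(F_j)}{j\binom tj}\Bigr).
\end{align*}
\end{thm}

\begin{proof}
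Since $w_{k+1}=\frac{2k+1}{2k+2}w_k$, the recurrence \eqref{eq:rec} reads
\[
\frac{M_{k+1}}{w_{k+1}}=\frac{M_k}{w_k}-\frac1{2(2k+1)^2w_k}.
\]
Hence $M_k=w_k(\bG-S_k)$, and
\begin{equation}\label{eq:F0}
I_0(F_0)=\sum_kc_kw_k(\bG-S_k)+\int_\Delta H\,dx\,dy .
\end{equation}
For $1\le j\le t$ we have $(\vartheta+1-j)F_j=(t-j+1)F_{j-1}$. Apply Lemma \ref{lem:ray} to $F_j\in V_j$ and divide by $j\binom tj=(t-j+1)\binom t{j-1}$. The result is
\[
\frac{I_j(F_j)}{\binom tj}+\frac{I_{j-1}(F_{j-1})}{\binom t{j-1}}=\frac{B_j(F_j)}{j\binom tj}.
\]
Multiplying by $(-1)^j$ and summing over $j$, the left side telescopes to $(-1)^tI_t(F)-I_0(F_0)$. Now use \eqref{eq:F0}.
\end{proof}

\begin{rem}
The number $w_k$ is the mean of $x^{2k}$ on the unit circle. So $b$ is the mean of $(-1)^t\binom{\vartheta}{t}F$ on that circle. For $t=0$ this agrees with \cite[Proposition 8.1.1]{EMN}.
\end{rem}

\begin{example}
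Take $F=x^4y^4=x^4-2x^6+x^8-g\,x^4(1-x^2+y^2)$. Then
\[
I_0(F)=M_2-2M_3+M_4-\frac1{60}=-\frac{569}{26880}+\frac3{128}\bG .
\]
For $t=2$ we have $F_1=3F$ and $F_0=6F$, with $B_1(F_1)=3/560$ and $B_2(F_2)=1/240$. Therefore
\[
I_2(F)=6I_0(F)-\frac3{1120}+\frac1{480}=-\frac{49}{384}+\frac9{64}\bG .
\]
Both values match those listed in \cite[\S 1.1]{EMN}.
\end{example}

\subsection{The denominators}
We use two standard facts. First,
\begin{equation}\label{eq:lcm}
L_m\int_0^1p(s)\,ds\in\Z\qquad\text{for all $p\in\Z[s]$ of degree less than $m$.}
\end{equation}
Taking $p=s^{j-1}(1-s)^{t-j}$ and $p=s^j(1-s)^j$ shows that $j\binom tj$ divides $L_t$ for $1\le j\le t$, and that $(2j+1)\binom{2j}j$ divides $L_{2j+1}$ for $j\ge0$.

Second, $L_{2k}$ divides $L_k\binom{2k}k$. Indeed, $L_{2k}/L_k$ is the product of the primes having a power $q$ with $k<q\le2k$. Each such prime divides $\binom{2k}k$ by Legendre's formula, because $\lfloor2k/q\rfloor-2\lfloor k/q\rfloor=1$.

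\begin{thm}\label{thm:denom}
Let $F\in\Z[x,y]$ have degree $N>0$ and satisfy \textup{(i)} and \textup{(ii)}. Then $N$ is even, and $I_t(F)=a+b\,\bG$ with
\[
2^Nb\in\Z,\qquad 2^NL_NL_{N/2}\,a\in\Z .
\]
\end{thm}

\begin{proof}
By (i) we have $F(-x,-y)=F(x,y)$. Hence $N=2n$ is even, and $F$ vanishes to order at least $t$ at the four points $\pm P,\pm Q$. The ellipses $g=2\lambda xy$ with $|\lambda|<1$ all pass through these points, and only finitely many of them can be components of the curve $F=0$. B\'ezout's theorem, applied to any other one, gives $4t\le2N$. Thus $t\le n$.

Passing from $F$ to $F_+$ only deletes the monomials that are odd in $x$. So we may assume that $F\in V_t\cap\Z[x^2,y^2]$ has degree at most $2n$, and take $a,b$ from Theorem \ref{thm:explicit}. The $F_j$ have integer coefficients. Since $-g$ is monic in $y^2$, the $c_k$ and the coefficients of $H$ are integers too. Moreover $c_k=0$ for $k>n$, and $\deg H\le2n-2$. It follows at once that $4^nb\in\Z$. We check that $4^nL_{2n}L_n$ clears each of the three kinds of terms in $a$.

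\emph{The integral of $H$.} For a monomial $\mu$ of degree $2m$ with $m<n$, the coordinates $r,s$ give
\[
\int_\Delta\mu\,dx\,dy=\frac1{2(m+1)}\int_0^1\mu(s,1-s)\,ds .
\]
By \eqref{eq:lcm}, this is cleared by $2L_nL_{2n}$.

\emph{The terms $w_kS_k$.} Let $0\le j<k\le n$. Both $2(2j+1)$ and $(2j+1)\binom{2j}j$ divide $L_{2k}$. Their product therefore divides $L_{2k}^2$, and hence divides $L_{2k}L_k\binom{2k}k$. So $4^kL_{2k}L_k\,w_kS_k\in\Z$.

\emph{The boundary terms.} For $1\le j\le t$, the quotient $F_j(s,1-s)/(s(1-s))^j$ lies in $\Z[s]$ and has degree less than $2n$. Hence $2^{j+1}L_{2n}B_j(F_j)\in\Z$. Finally, $t\le n$ implies that $j+1\le2n$ and that $j\binom tj$ divides $L_n$.
\end{proof}

\begin{thebibliography}{EMN}

\bibitem[Be]{Be} F. Beukers, \emph{A note on the irrationality of $\zeta(2)$ and $\zeta(3)$}, Bull. London Math. Soc. \textbf{11} (1979), 268--272.

\bibitem[Br]{Br} F. Brown, \emph{Irrationality proofs for zeta values, moduli spaces and dinner parties}, Mosc. J. Comb. Number Theory \textbf{6} (2016), 102--165.

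\bibitem[Es]{Es} P. Eskandari, \emph{On two families of period integrals related to Catalan's constant}, arXiv:2609.26308 (2026).

\bibitem[EMN]{EMN} P. Eskandari, V. K. Murty and Y. Nemoto, \emph{Mixed motives and linear forms in the Catalan constant}, to appear in J. London Math. Soc., arXiv:2510.20648.

\bibitem[JL]{JL} G. Jameson and N. Lord, \emph{Integrals evaluated in terms of Catalan's constant}, Math. Gazette \textbf{101} (2017), 38--49.

\bibitem[Ne]{Ne} Yu. V. Nesterenko, \emph{On Catalan's constant}, Proc. Steklov Inst. Math. \textbf{292} (2016), 153--170.

\bibitem[OAI]{OAI} OpenAI, \emph{Catalan's constant is irrational}, preprint (September 2026), \url{https://github.com/openai/math}.

\bibitem[RZ]{RZ} T. Rivoal and W. Zudilin, \emph{Diophantine properties of numbers related to Catalan's constant}, Math. Ann. \textbf{326} (2003), 705--721.

\end{thebibliography}

\end{document}
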